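\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vn}{\vec{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Level sets and Journ\'e commutators]{Level sets and two-weight inequalities for Journ\'e commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Holmes, Petermichl and Wick that $[b,T]$ maps $L^p(\mu)$ to $L^p(\lb)$ when $T$ is a biparameter Journ\'e operator, $\mu$ and $\lb$ are biparameter $A_p$ weights, and $b\in bmo(\mu^{1/p}\lb^{-1/p})$. In fact we show that this holds for every linear operator satisfying the scalar one-weight $A_p$ inequalities. We write $b$ as an integral of the indicators of its level sets, and estimate each level with one explicit $A_p$ weight. The passage from one weight to two uses no paraproducts, square functions, product BMO or matrix weights.
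\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

For $A_p$ weights $\mu$ and $\lb$, Bloom \cite{Bloom} showed that the commutator $[b,H]$ with the Hilbert transform maps $L^p(\mu)$ to $L^p(\lb)$ exactly when $b$ lies in the BMO space weighted by $\nu=\mu^{1/p}\lb^{-1/p}$. Holmes, Lacey and Wick \cite{HLW} treated Calder\'on--Zygmund operators on $\R^n$, and Holmes, Petermichl and Wick \cite{HPW} reached the product space $\R^{\vn}=\R^{n_1}\times\R^{n_2}$. Our purpose is to give a simple proof of their main theorem.

\begin{thm}[Upper Bound]\label{T:UB}
Let $T$ be a biparameter Journ\'e operator on $\R^{\vn}$, let $1<p<\infty$ and $\mu,\lb\in A_p(\R^{\vn})$, and put $\nu=\mu^{1/p}\lb^{-1/p}$. Then
\[
\|[b,T]:L^p(\mu)\to L^p(\lb)\|\lesssim\|b\|_{bmo(\nu)},
\]
with a constant depending only on $T$, $\vn$, $p$, $[\mu]_{A_p}$ and $[\lb]_{A_p}$.
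\end{thm}

The term Journ\'e operator has the same meaning as in \cite[Section 7.1]{HPW}: an operator satisfying the kernel, boundedness and cancellation assumptions of \cite[Section 2]{Mar}. We need just one property of these operators, which R.~Fefferman proved in 1988 \cite{Fef}; see \cite{Grau} for the equivalence of the definitions.

\begin{thm}[Weighted Inequality for Journ\'e Operators]\label{T:Fef}
If $T$ is a biparameter Journ\'e operator and $1<p<\infty$, there is an increasing function $\Phi$ such that
\begin{equation}\label{E:1wt}
\|Tf\|_{L^p(w)}\le\Phi([w]_{A_p})\,\|f\|_{L^p(w)}\qquad\text{for all } w\in A_p(\R^{\vn}),\ f\in L^\infty_c .
\end{equation}
\end{thm}

Theorem \ref{T:UB} is therefore a special case of the following statement.

\begin{thm}[From One Weight to Two]\label{T:Main}
Let $1<p<\infty$, and let $T$ be any linear operator that satisfies \eqref{E:1wt} with an increasing function $\Phi$. If $\mu,\lb\in A_p(\R^{\vn})$ and $\nu=\mu^{1/p}\lb^{-1/p}$, then
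\[
\|[b,T]:L^p(\mu)\to L^p(\lb)\|\le C\,\Phi(C)\,\|b\|_{bmo(\nu)},
\]
where $C$ depends only on $\vn$, $p$, $[\mu]_{A_p}$ and $[\lb]_{A_p}$.
\end{thm}

The proof has three steps.
\begin{enumerate}
\item For real $b$, put $\chi_s=\one_{\{b>s\}}$. The layer-cake formula gives
\[
[b,T]=\int_{\R}\big(\chi_sT(1-\chi_s)-(1-\chi_s)T\chi_s\big)\,ds .
\]
\item In each term the input and the output live on disjoint sets, so a single weight can imitate $\mu$ on the first set and $\lb$ on the second. We write down weights $w_s$, uniformly in $A_p$, with $w_s=\mu k_s$ on $\{b\le s\}$ and $w_s^{1-p'}=\lb^{1-p'}k_s$ on $\{b\ge s\}$. Here $\int k_s(x)\,ds$ is a finite constant.
\item Apply \eqref{E:1wt} with the weight $w_s$, and then H\"older's inequality in $s$.
\end{enumerate}

We compare this with earlier work. The proof in \cite{HPW} represents $T$ by dyadic model operators, expands $bf$ into fifteen paraproducts and a remainder, and treats the remainder separately for each kind of model operator. The simplest published proof that we know is that of Li, Martikainen and Vuorinen \cite{LMV}; see \cite{Airta} for more parameters. It takes the one-weight bounds for the model operators as known. It then needs two-weight paraproduct estimates, weighted product $H^1$--BMO duality, the embedding of $bmo(\nu)$ in weighted product BMO, and separate arguments for shifts, partial paraproducts and full paraproducts. None of this is needed here.

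Three earlier results are closer in spirit to Theorem \ref{T:Main}. First, the conjugation method of Coifman, Rochberg and Weiss \cite{CRW,ABKP} derives commutator bounds from \eqref{E:1wt}, but it works with $e^{zb}$ and requires $b$ to be in unweighted BMO. Second, Isralowitz, Pott and Treil \cite{IPT} derive Bloom's inequality from \emph{matrix}-weighted bounds for $T$, using the matrix
\[
\begin{pmatrix}\lb^{1/p}&\lb^{1/p}b\\0&\mu^{1/p}\end{pmatrix}.
\]
The first weight in Lemma \ref{L:Ap} below is comparable to the $p$-th power of the length of its second column, so that lemma is a scalar version of their computation. For Journ\'e operators, matrix-weighted bounds are a substantial subject in their own right \cite{DKPS}. Third, Laukkarinen and Lorist \cite{LL} recently observed that in one parameter scalar weighted bounds imply Bloom bounds, by way of sparse and convex body domination. Their route relies on sparse domination of the maximal function, which fails for rectangles \cite{BCOR}. To our knowledge, Theorem \ref{T:Main} for rectangles and the level-set argument with the weights $w_s$ are new.

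To complete the characterization in \cite{HPW}, we also include the converse. Its proof is Janson's Fourier series argument \cite{Janson}.

\begin{thm}[Lower Bound]\label{T:LB}
Let $p,\mu,\lb,\nu$ be as above, let $b$ be locally integrable, and let $R^i_1$ be the first Riesz transform in the variable $x_i$. Then
\[
\|b\|_{bmo(\nu)}\lesssim\|[b,R^1_1R^2_1]:L^p(\mu)\to L^p(\lb)\| .
\]
\end{thm}

Section \ref{S:BN} collects classical facts about weights, Section \ref{S:W} constructs the weights $w_s$, and Section \ref{S:UB} finishes the proof of the upper bound. The last two sections are supplements and contain no new ideas. Section \ref{S:LB} proves Theorem \ref{T:LB}. Section \ref{S:Fef} derives Theorem \ref{T:Fef} from Martikainen's representation theorem, for readers who wish to start from the same point as \cite{HPW}. We do not revisit the unweighted corollary on mixed BMO classes in \cite{HPW}.

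\section{Background and Notation}\label{S:BN}

Put $n=n_1+n_2$. A \emph{rectangle} is a product $R=Q_1\times Q_2$ of cubes $Q_i\subset\R^{n_i}$ with sides parallel to the axes. We write $\La f\Ra_R$ for the average of $f$ over $R$, and $\La f,g\Ra=\int fg$. For a weight $w$ let $w'=w^{1-p'}$, so that $L^{p'}(w')$ is the dual of $L^p(w)$. The class $A_p=A_p(\R^{\vn})$ and the space $bmo(\nu)$ are defined by the finiteness of
\[
[w]_{A_p}=\sup_R\,\La w\Ra_R\La w'\Ra_R^{p-1},\qquad
\|b\|_{bmo(\nu)}=\sup_R\frac{\La|b-\La b\Ra_R|\Ra_R}{\La\nu\Ra_R},
\]
with suprema over all rectangles. Comparing $F(b)$ with the constant $F(\La b\Ra_R)$, we see that
\begin{equation}\label{E:Lip}
\|F(b)\|_{bmo(\nu)}\le2\|b\|_{bmo(\nu)}\qquad\text{if $F$ is $1$-Lipschitz.}
\end{equation}

\subsection{$A_p(\R^{\vn})$ Weights}
We have $[w']_{A_{p'}}=[w]_{A_p}^{p'-1}$, and by H\"older's inequality
\begin{equation}\label{E:mean}
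[w_0^{1-t}w_1^t]_{A_p}\le[w_0]_{A_p}^{1-t}[w_1]_{A_p}^t,\qquad 0\le t\le1 .
\end{equation}
We use two further classical facts. Suppose that $[w]_{A_p}\le K$.
\begin{itemize}
\item Almost all slices $w(\cdot,x_2)$ and $w(x_1,\cdot)$ are one-parameter $A_p$ weights with characteristic at most $K$. By Muckenhoupt's theorem in each variable, the strong maximal function $M_Sf=\sup_R\La|f|\Ra_R\one_R$ is bounded on $L^p(w)$, with a bound depending only on $\vn,p,K$.
\item There are $r>1$ and $C$, depending only on $n,p,K$, such that $[w^r]_{A_p}\le C$. For cubes in $\R^n$ this is the reverse H\"older inequality \cite{CF} for $w$ and $w'$. It carries over to rectangles, because the dilations $(x_1,x_2)\mapsto(t_1x_1,t_2x_2)$ preserve $[w]_{A_p}$ and can turn any rectangle into a cube.
\end{itemize}
The second fact gives the standard extension of \eqref{E:mean} to $t$ slightly larger than $1$.

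\begin{lem}\label{L:open}
Given $K$, there are $\ep>0$ and $K_1$, depending only on $n,p,K$, such that $[u^{1+\ep}v^{-\ep}]_{A_p}\le K_1$ whenever $[u]_{A_p},[v]_{A_p}\le K$.
\end{lem}

\begin{proof}
Take $r>1$ as above, so that $[u^r]_{A_p}\le C$, and let $\theta=\min(p-1,p'-1)$. Jensen's inequality gives $\La v^{-\theta}\Ra_R\le\La v'\Ra_R^{\theta(p-1)}$ and $\La v^{\theta(p'-1)}\Ra_R^{p-1}\le\La v\Ra_R^\theta$, so $[v^{-\theta}]_{A_p}\le K^\theta$. Define $\ep>0$ by $\frac{1+\ep}r+\frac\ep\theta=1$, and apply \eqref{E:mean} to $u^r$ and $v^{-\theta}$.
\end{proof}

\section{Weighted Little bmo and $A_p$ Weights}\label{S:W}

From now on $\mu,\lb\in A_p$ and $\nu=\mu^{1/p}\lb^{-1/p}$. In Sections \ref{S:W}--\ref{S:LB}, implied constants depend only on $\vn$, $p$ and an upper bound for $[\mu]_{A_p}$ and $[\lb]_{A_p}$. Note that
\[
\lb\nu^p=\mu,\qquad \lb'\nu^{-p'}=\mu' .
\]
In particular, replacing $(\mu,\lb,p)$ by the \emph{dual triple} $(\lb',\mu',p')$ does not change $\nu$.

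\subsection{The John--Nirenberg Inequality}
The next lemma is known \cite{MW,HLW,HPW}. We prove it with the stopping time used in \cite{LOR}.

\begin{lem}\label{L:JN}
If $\|\beta\|_{bmo(\nu)}\le1$, then for every rectangle $R$,
\[
\La|\beta-\La\beta\Ra_R|^p\lb\Ra_R\lesssim\La\mu\Ra_R,\qquad
\La|\beta-\La\beta\Ra_R|^{p'}\mu'\Ra_R\lesssim\La\lb'\Ra_R .
\]
\end{lem}

\begin{proof}
Bisecting all sides of $R$ repeatedly produces a nested family of rectangles, each with $2^n$ children. For $Q$ in this family, select the maximal descendants $P$ of $Q$ with $\La|\beta-\La\beta\Ra_Q|\Ra_P>2\La\nu\Ra_Q$. Their total measure is at most $|Q|/2$. By maximality and Lebesgue differentiation,
\[
|\beta-\La\beta\Ra_Q|\one_Q\le2^{n+1}\La\nu\Ra_Q\one_Q+\sum_P|\beta-\La\beta\Ra_P|\one_P\quad\text{a.e.}
\]
Iterate this, starting from $R$. We obtain a family $\mathcal S$ of rectangles $Q\subset R$ and disjoint sets $E_Q\subset Q$ with $|E_Q|\ge|Q|/2$, such that $|\beta-\La\beta\Ra_R|\le2^{n+1}\sum_{Q\in\mathcal S}\La\nu\Ra_Q\one_Q$ a.e.\ on $R$. Hence, for $h\ge0$,
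\[
\int_R|\beta-\La\beta\Ra_R|\,h\lesssim\sum_{Q\in\mathcal S}\La\nu\Ra_Q\La h\Ra_Q|E_Q|
\le\int M_S(\nu\one_R)\,M_Sh\lesssim\|\nu\one_R\|_{L^p(\lb)}\|h\|_{L^{p'}(\lb')}.
\]
Since $\|\nu\one_R\|_{L^p(\lb)}^p=\mu(R)$, the first estimate follows by duality. The second estimate is the first one for the dual triple.
\end{proof}

\subsection{Weights Built from the Symbol}

\begin{lem}\label{L:Ap}
If $\beta\ge0$ and $\|\beta\|_{bmo(\nu)}\le2$, then
\[
[\lb(\nu+\beta)^p]_{A_p}\lesssim1\qquad\text{and}\qquad[\mu(\nu+\beta)^{-p}]_{A_p}\lesssim1 .
\]
\end{lem}

\begin{proof}
Let $w=\lb(\nu+\beta)^p$, so that $w'=\lb'(\nu+\beta)^{-p'}$. Fix $R$ and put $c=\La\beta\Ra_R$. We have $\nu+\beta\le\nu+|\beta-c|+c$ and $c/(\nu+\beta)\le1+|\beta-c|/\nu$. Therefore
\[
w\lesssim\mu+|\beta-c|^p\lb+c^p\lb,\qquad w'\le\mu',\qquad c^{p'}w'\lesssim\lb'+|\beta-c|^{p'}\mu' .
\]
By Lemma \ref{L:JN}, $\La w\Ra_R\lesssim\La\mu\Ra_R+c^p\La\lb\Ra_R$ and $c^{p'}\La w'\Ra_R\lesssim\La\lb'\Ra_R$. It follows that
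\[
\La w\Ra_R\La w'\Ra_R^{p-1}\lesssim\La\mu\Ra_R\La\mu'\Ra_R^{p-1}+\La\lb\Ra_R\big(c^{p'}\La w'\Ra_R\big)^{p-1}
\lesssim[\mu]_{A_p}+[\lb]_{A_p}.
\]
This is the first claim. For the dual triple it says that $[\mu'(\nu+\beta)^{p'}]_{A_{p'}}\lesssim1$, which is the second claim.
\end{proof}

\begin{prop}\label{P:ws}
There are $\ep>0$ and $K_1$, depending only on $\vn$, $p$ and an upper bound for $[\mu]_{A_p}$ and $[\lb]_{A_p}$, with the following property. Let $b$ be real with $\|b\|_{bmo(\nu)}\le1$, let $s\in\R$, and put
\[
k_s=\frac{\nu^\ep}{(\nu+|b-s|)^{1+\ep}} .
\]
Then there is a weight $w_s$ with $[w_s]_{A_p}\le K_1$ such that
\begin{equation}\label{E:ws}
w_s=\mu k_s\ \text{ on }\{b\le s\},\qquad w_s'=\lb'k_s\ \text{ on }\{b\ge s\}.
\end{equation}
\end{prop}

\begin{proof}
Let $(b-s)_\pm\ge0$ be the positive and negative parts of $b-s$, and define
\[
u=\Big(\lb\big(\nu+(b-s)_+\big)^p\Big)^{1/p'}\Big(\mu\big(\nu+(b-s)_-\big)^{-p}\Big)^{1/p},\qquad
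v=\mu^{1/p'}\lb^{1/p}.
\]
By \eqref{E:Lip}, Lemma \ref{L:Ap} and \eqref{E:mean}, we have $[u]_{A_p},[v]_{A_p}\lesssim1$. Take $\ep$ and $K_1$ from Lemma \ref{L:open} and set $w_s=u^{1+\ep}v^{-\ep}$.

Write $d=\nu+|b-s|$. On $\{b\le s\}$ we have $u=\mu^{1/p'}(\mu d^{-p})^{1/p}=\mu/d$. On $\{b\ge s\}$ we have $u=(\lb d^p)^{1/p'}\lb^{1/p}=\lb d^{p-1}$, that is, $u'=\lb'/d$. Everywhere, $v=\mu/\nu$ and $v'=\lb'/\nu$. Since $w_s'=(u')^{1+\ep}(v')^{-\ep}$, this proves \eqref{E:ws}.
\end{proof}

\section{Proof of the Upper Bound}\label{S:UB}

\begin{proof}[Proof of Theorem \ref{T:Main}, and hence of Theorem \ref{T:UB}]
By \eqref{E:1wt} and density, $T$ extends to every $L^p(w)$ with $w\in A_p$, and the extensions are consistent. Let $f,g\in L^\infty_c$. Lemma \ref{L:JN} shows that $bf\in L^p(\lb)$ and $bg\in L^{p'}(\mu')$, so
\[
\La[b,T]f,g\Ra=\La Tf,bg\Ra-\La T(bf),g\Ra
\]
is well defined. By duality and density, it suffices to bound this quantity by $C\Phi(C)\|b\|_{bmo(\nu)}\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\lb')}$.

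Treating real and imaginary parts separately, we may take $b$ real. The truncations $b_N=\max(-N,\min(b,N))$ obey \eqref{E:Lip}. By dominated convergence, $b_Nf\to bf$ in $L^p(\lb)$ and $b_Ng\to bg$ in $L^{p'}(\mu')$. So we may assume that $|b|\le N$ and, by homogeneity, that $\|b\|_{bmo(\nu)}\le1$.

\smallskip
\noindent\emph{Step 1.} Put $\chi_s=\one_{\{b>s\}}$, so that $b=-N+\int_{-N}^N\chi_s\,ds$. The operator $T$ is bounded on unweighted $L^p$, and
\[
\La[b,T]f,g\Ra=\int b\,(g\,Tf-f\,T^*g),
\]
where $g\,Tf-f\,T^*g$ is integrable and has integral zero. By Fubini's theorem,
\begin{equation}\label{E:layer}
\La[b,T]f,g\Ra=\int_{-N}^N\La[\chi_s,T]f,g\Ra\,ds .
\end{equation}
Moreover,
\begin{equation}\label{E:two}
\La[\chi_s,T]f,g\Ra=\La T(\one_{\{b\le s\}}f),\one_{\{b>s\}}g\Ra-\La T(\one_{\{b>s\}}f),\one_{\{b\le s\}}g\Ra .
\end{equation}

\smallskip
\noindent\emph{Step 2.} Take $w_s$ from Proposition \ref{P:ws}. By \eqref{E:1wt} and \eqref{E:ws}, the first term on the right of \eqref{E:two} has modulus at most
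\begin{multline*}
\Phi(K_1)\,\|\one_{\{b\le s\}}f\|_{L^p(w_s)}\|\one_{\{b>s\}}g\|_{L^{p'}(w_s')}\\
\le\Phi(K_1)\Big(\int|f|^pk_s\,\mu\Big)^{1/p}\Big(\int|g|^{p'}k_s\,\lb'\Big)^{1/p'}.
\end{multline*}
The second term obeys the same final bound: apply Proposition \ref{P:ws} to $-b$ and $-s$, which exchanges the two sets in \eqref{E:ws} and leaves $k_s$ unchanged.

\smallskip
\noindent\emph{Step 3.} For almost every $x$,
\[
\int_\R k_s(x)\,ds=2\int_0^\infty\frac{\nu(x)^\ep\,dt}{(\nu(x)+t)^{1+\ep}}=\frac2\ep .
\]
Insert the bounds of Step 2 into \eqref{E:layer}. H\"older's inequality in $s$ and Tonelli's theorem give
\[
|\La[b,T]f,g\Ra|\le\frac{4\,\Phi(K_1)}{\ep}\,\|f\|_{L^p(\mu)}\|g\|_{L^{p'}(\lb')}. \qedhere
\]
\end{proof}

\begin{rem}
Sections \ref{S:BN}--\ref{S:UB} never use that $\R^{\vn}$ has exactly two factors. Theorem \ref{T:Main} holds, with the same proof, for any number of parameters, including one.
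\end{rem}

\section{Proof of the Lower Bound}\label{S:LB}

\begin{proof}[Proof of Theorem \ref{T:LB}]
Let $U=R^1_1R^2_1$, let $\kappa$ be its convolution kernel, and let $B$ be the norm of $[b,U]$. Since $U$ commutes with translations and with dilations in each variable, it suffices to estimate the oscillation of $b$ on $R=[0,1]^n$.

Let $e=(e_1,e_1)$, where $e_1$ is the first unit vector in each factor, and put $\widetilde R=R-3e$. The function $1/\kappa$ is smooth on $3e+[-2,2]^n$. After multiplying by a cutoff and periodizing, we get
\[
\frac1{\kappa(x-y)}=\sum_{m\in\mathbb Z^n}c_me^{im\cdot(x-y)}\quad(x\in R,\ y\in\widetilde R),\qquad\sum_m|c_m|\lesssim1 .
\]
Write $E_m(x)=e^{im\cdot x}$. Choose $\gamma$ with $|\gamma|=\one_R$ such that $\gamma\,(b-\La b\Ra_{\widetilde R})\ge0$. Then
\begin{align*}
\tfrac12\int_R|b-\La b\Ra_R|\le\int_R|b-\La b\Ra_{\widetilde R}|
&=\int_R\int_{\widetilde R}(b(x)-b(y))\gamma(x)\,dy\,dx\\
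&=\sum_mc_m\La[b,U](E_{-m}\one_{\widetilde R}),E_m\gamma\Ra
\lesssim B\,\mu(\widetilde R)^{1/p}\lb'(R)^{1/p'}.
\end{align*}
The $A_p$ condition for $\mu$ on $[-3,1]^n\supset R\cup\widetilde R$ gives $\mu(\widetilde R)^{1/p}\lesssim\La\mu'\Ra_R^{-1/p'}$. The condition for $\lb$ on $R$ gives $\lb'(R)^{1/p'}\lesssim\La\lb\Ra_R^{-1/p}$. Finally, by H\"older's inequality,
\[
\La\mu'\Ra_R^{-1/p'}\La\lb\Ra_R^{-1/p}\le\La\nu^{-1}\Ra_R^{-1}\le\La\nu\Ra_R. \qedhere
\]
\end{proof}

\section{The One-Weight Inequality for Journ\'e Operators}\label{S:Fef}

This section can be skipped by anyone willing to quote \cite{Fef}. The argument is essentially that of \cite{HPW}, shortened by taking $p=2$.

\subsection{Martikainen's Representation Theorem}
Given dyadic grids on $\R^{n_1}$ and $\R^{n_2}$, let $h_{Q_i}$ be the cancellative $L^2$-normalized Haar functions, and let $h_Q=h_{Q_1}\otimes h_{Q_2}$ for $Q=Q_1\times Q_2$. We split all sums according to the finitely many Haar signatures and suppress these. Write $\eta_{Q_i}=\one_{Q_i}/|Q_i|$. Let $(K_1)_{i_1}$ be the descendants of $K_1$ of generation $i_1$, and let $(K)_{\vec\imath}$ be the set of products of cubes from $(K_1)_{i_1}$ and $(K_2)_{i_2}$.

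Martikainen \cite{Mar} proves that for a Journ\'e operator $T$ with kernel regularity $\delta$, and for $f,g$ in a dense class of test functions,
\[
\La Tf,g\Ra=C_T\,\mathbb E\sum_{\vec\imath,\vec\jmath\in\mathbb Z_+^2}2^{-\max(i_1,j_1)\delta/2}\,2^{-\max(i_2,j_2)\delta/2}\,\Lambda^{\vec\imath,\vec\jmath}(f,g).
\]
The expectation is over pairs of dyadic grids. Each $\Lambda^{\vec\imath,\vec\jmath}$ is a sum of boundedly many forms of the following types, up to exchanging $f$ with $g$ and $x_1$ with $x_2$.
\begin{enumerate}
\item[(a)] \emph{Shifts:} with $|a_{PQK}|\le|P|^{1/2}|Q|^{1/2}/|K|$,
\[
\sum_K\ \sum_{P\in(K)_{\vec\imath},\ Q\in(K)_{\vec\jmath}}a_{PQK}\La f,h_P\Ra\La g,h_Q\Ra .
\]
\item[(b)] \emph{Partial paraproducts:} with $\|a_{P_1Q_1K_1}\|_{BMO}\le|P_1|^{1/2}|Q_1|^{1/2}/|K_1|$ in dyadic BMO on $\R^{n_2}$,
\[
\sum_{K_1}\ \sum_{P_1\in(K_1)_{i_1},\ Q_1\in(K_1)_{j_1}}\ \sum_{K_2}\La a_{P_1Q_1K_1},h_{K_2}\Ra\La f,h_{P_1}\otimes h_{K_2}\Ra\La g,h_{Q_1}\otimes\eta_{K_2}\Ra .
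\]
\item[(c)] \emph{Full paraproducts:} $\sum_K\La a,h_K\Ra c_K$, where $\|a\|_{BMO}\le1$ in dyadic product BMO, and
\[
c_K=\La f\Ra_K\La g,h_K\Ra\qquad\text{or}\qquad c_K=\La f,h_{K_1}\otimes\eta_{K_2}\Ra\La g,\eta_{K_1}\otimes h_{K_2}\Ra .
\]
\end{enumerate}

\subsection{Proof of Theorem \ref{T:Fef}}
Rubio de Francia extrapolation holds for rectangles \cite{CMP}: if \eqref{E:1wt} holds for $p=2$, then it holds for all $1<p<\infty$ with another increasing function. So let $w\in A_2$ and $\|f\|_{L^2(w)}=\|g\|_{L^2(w^{-1})}=1$. We show that each form above is $\lesssim1$, where constants now depend only on $\vn$ and an upper bound for $[w]_{A_2}$. The theorem follows by summing the series.

Let $\Delta^i_{Q_i}$ be the projection onto $h_{Q_i}$ in the variable $x_i$, and let $\Delta_Q=\Delta^1_{Q_1}\Delta^2_{Q_2}$. Let $M_i$ and $S_i$ be the dyadic maximal and square functions in $x_i$. Their one-parameter weighted bounds \cite{CMP2}, applied on slices, show that they are bounded on $L^2(w)$. Consequently
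\begin{equation}\label{E:sq}
\sum_Q\|\Delta_Qf\|^2_{L^2(w)}\lesssim\sum_{Q_i}\|\Delta^i_{Q_i}f\|^2_{L^2(w)}\lesssim1\qquad(i=1,2),
\end{equation}
and likewise for $g$ and $w^{-1}$. We also use unweighted dyadic $H^1$--BMO duality, in one and in two parameters \cite{Bernard}:
\begin{equation}\label{E:dual}
\sum_K|\La a,h_K\Ra c_K|\lesssim\|a\|_{BMO}\Big\|\Big(\sum_K|c_K|^2h_K^2\Big)^{1/2}\Big\|_{L^1}.
\end{equation}

\emph{Type} (a). Put $F_K=\sum_{P\in(K)_{\vec\imath}}|\Delta_Pf|$ and $G_K=\sum_{Q\in(K)_{\vec\jmath}}|\Delta_Qg|$. By Cauchy--Schwarz, the form is at most
\begin{equation}\label{E:FG}
\sum_K\frac1{|K|}\int_KF_K\int_KG_K\le[w]_{A_2}^{1/2}\sum_K\|F_K\|_{L^2(w)}\|G_K\|_{L^2(w^{-1})}.
\end{equation}
The summands of $F_K$ have disjoint supports, as do those of $G_K$. So \eqref{E:FG} is $\lesssim1$ by Cauchy--Schwarz and \eqref{E:sq}.

\emph{Type} (b). Put $F_{K_1}=\sum_{P_1\in(K_1)_{i_1}}S_2\Delta^1_{P_1}f$ and $G_{K_1}=\sum_{Q_1\in(K_1)_{j_1}}M_2\Delta^1_{Q_1}g$. Applying \eqref{E:dual} to the sum over $K_2$, we bound the form by a constant times
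\[
\sum_{K_1}\int_{\R^{n_2}}\frac1{|K_1|}\Big(\int_{K_1}F_{K_1}\,dx_1\Big)\Big(\int_{K_1}G_{K_1}\,dx_1\Big)dx_2
\le[w]_{A_2}^{1/2}\sum_{K_1}\|F_{K_1}\|_{L^2(w)}\|G_{K_1}\|_{L^2(w^{-1})}.
\]
Here we argued as in \eqref{E:FG} on each slice, and then used Cauchy--Schwarz in $x_2$. The summands again have disjoint supports, so the bounds for $S_2$ and $M_2$ together with \eqref{E:sq} finish this case.

\emph{Type} (c). For the two choices of $c_K$, the function $\sum_K|c_K|^2h_K^2$ is at most
\[
(M_Sf)^2\sum_K|\Delta_Kg|^2\qquad\text{and}\qquad\sum_{K_1}(M_2\Delta^1_{K_1}f)^2\sum_{K_2}(M_1\Delta^2_{K_2}g)^2,
\]
respectively. Apply \eqref{E:dual}, Cauchy--Schwarz with the weights $w$ and $w^{-1}$, the maximal inequalities, and \eqref{E:sq}. \qed

\end{document}
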